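\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\hx}{\hat x}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Entropy large deviations for light-tailed L\'evy bridges:\\
sharp conditions on the time scale and on the jump tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a L\'evy process in $\bR^n$ whose dominant jumps have density $e^{-f}$, and condition
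$\e L(r_\e\,\cdot)$, with $r_\e=o(\e^{-1})$, to end in $x\ne0$. H\"ogele and Wetzel proved a sample path
large deviations principle (LDP) with an entropy rate function for this bridge, for radial, smoothly
regularly varying $f$ and regularly varying $r_\e$. We give necessary and sufficient conditions for this LDP.
For regularly varying $f$, with no smoothness or symmetry, it holds on all short time scales with
$\ln^+(1/r_\e)=o(f(x/\e))$, and this threshold is sharp. Among convex radial $f$, it holds on all scales
with a diverging number of jumps exactly when the second differences of $f$ over proportional distances diverge.
For arbitrary light tails we characterize it through the cumulant function, on a range of times that is
optimal for Weibull-bounded densities. It follows that for every isotropic density with
$f(y)/(|y|\ln|y|)\to\infty$, and all polynomial time scales, the LDP holds outside a set of velocities of
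logarithmic density zero. This exceptional set cannot be removed.
\end{abstract}

\section{Introduction}

A family $(Y^\e)_{\e>0}$ of random elements of a metric space obeys a \textbf{large deviations principle (LDP)
with speed $N=N_\e\to\infty$ and rate function $I$} if $I$ has compact sublevel sets and every measurable set $G$ satisfies
\[
-\inf_{G^\circ}I\le\liminf_{\e\to0}N^{-1}\ln\bP(Y^\e\in G)\le\limsup_{\e\to0}N^{-1}\ln\bP(Y^\e\in G)\le-\inf_{\overline G}I .
\]
This article determines when the bridges of a light-tailed L\'evy process $L$ obey the LDP found by
H\"ogele and Wetzel \cite{HW}. Fix $x\in\bR^n\setminus\{0\}$, $T>0$ and a time scale $r_\e>0$, and put
\[
z=x/\e,\qquad R=|z|,\qquad \hx=x/|x|,\qquad t=r_\e T,\qquad v=z/t,\qquad \Lambda=|v|.
\]
All limits are taken as $\e\to0$, possibly along a sequence. The time scale is always \emph{short}, which means
$\Lambda\to\infty$, or equivalently $r_\e=o(\e^{-1})$. Let $Y(s)=L_{ts}/R$, $s\in[0,1]$, be conditioned on $L_t=z$.
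If $\varphi=\phi\hx$ with $\phi$ absolutely continuous and nondecreasing, $\phi(0)=0$ and $\phi(1)=1$, set
\[
I(\varphi)=\int_0^1\phi'(s)\ln\phi'(s)\,ds ,
\]
and set $I(\varphi)=\infty$ for every other c\`adl\`ag path. We say that \textbf{the entropy LDP holds with speed $N$}
if $Y$ obeys the LDP with this rate function in the uniform norm. Measurability refers to the $\sigma$-field
generated by the coordinates.

We first state the results in a model case. Let $L$ be a compound Poisson process with L\'evy measure
$e^{-f(|y|)}dy$, where $f$ is continuous on $[0,\infty)$ and $f(r)/r\to\infty$. Write $y_1=\ip y\hx$,
let $k(r)=\int(e^{ry_1}-1)e^{-f(|y|)}dy$, and let $\vartheta$ be the inverse function of $k'$.

\begin{theorem}\label{th:model}\hfill
\begin{enumerate}
\item[1.] \textbf{The full range of time scales:} Let $f$ be regularly varying of index $\alpha>1$.
The entropy LDP holds if and only if $\ln^+(1/t)=o(f(R))$. Its speed is $R/\ell$, where
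$(\alpha-1)f(\ell)\sim\ln\Lambda$.
\item[2.] \textbf{The full class of convex tails:} Let $f$ be convex and nondecreasing, and put
$N=t\int e^{\vartheta(\Lambda)y_1-f(|y|)}dy$. The entropy LDP fails unless $N\to\infty$. It holds on all
short time scales with $N\to\infty$ if and only if
\[
f((1+\delta)r)+f((1-\delta)r)-2f(r)\to\infty\quad\text{as }r\to\infty,\ \text{for every }\delta\in(0,1).
\]
\item[3.] \textbf{A criterion for arbitrary tails:} Let $f(r)/(r\ln r)\to\infty$ and $t\ge R^{-K}$ for some $K$.
The entropy LDP holds with speed $R/\ell$ if and only if
\begin{equation}\label{Pi}
\ell\,\big(\vartheta(a\Lambda)-\vartheta(\Lambda)\big)\to\ln a\qquad\text{for every }a>0.
\end{equation}
\item[4.] \textbf{Universality on almost all scales:} Under the assumptions of item 3 there is a set
$E\subset[1,\infty)$ of logarithmic density zero, depending only on $f$ and $n$, such that the entropy LDP holds
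whenever $\Lambda\notin E$.
\end{enumerate}
\end{theorem}

Items 1 and 2 are special cases of Theorems~\ref{th:RV} and~\ref{th:convex}, and items 3 and 4 of
Theorem~\ref{th:general}. We add some comments.

\begin{enumerate}
\item[a.] The main result of \cite{HW}, Theorem 3 there, assumes that $f$ is radial and \emph{smoothly} regularly
varying, and that $r_\e$ is regularly varying of index greater than $-1$. For a bounded jump density it is
contained in Theorem~\ref{th:RV}, together with its L\'evy perturbations (Lemma~\ref{l:suff}). The speed function and
rate function of \cite{HW} correspond to $|x|/N$ and $|x|I$. For $f(r)=r^\alpha$ the range
$r_\e=\e^{-p}$, $p<1$, is extended to all $r_\e$ with $\exp(-o(\e^{-\alpha}))\le r_\e=o(\e^{-1})$.
\item[b.] Absolute continuity has to be part of the definition of $I$. The formula in \cite{HW} asks only for continuity.
On singular paths it then gives $-|x|\ln(|x|/T)$, which can be negative.
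\item[c.] Item 2 covers $f(r)=(1+r)\ln(1+r)$, $f(r)=e^r$ and, more generally, $r^2f''(r)\to\infty$.
It also shows that light tails alone are not enough. If $f$ interpolates $r^2$ linearly between the points
$0,1,q,q^2,\dots$, where $q>1$, then $r^2\le f(r)\le\frac{(1+q)^2}{4q}r^2$ for $r\ge1$, and the entropy LDP fails even for $t=1$.
So the set $E$ is needed. Moreover $f\sim r^2$ suffices in item 1, while $r^2\le f\le(1+\delta)r^2$ at infinity does not.
\item[d.] Relation \eqref{Pi} is the defining relation of de Haan's class $\Pi$ \cite[Chapter 3]{BGT}. It is the analogue, for the
exact saddle point, of the cancellation relation in \cite[Lemma 2.2]{HW}. That mechanism is thus necessary as
well as sufficient.
\item[e.] The criterion of Theorem~\ref{th:general} needs no symmetry. For Weibull-bounded densities it is valid when
$\ln^+(1/t)=R^{o(1)}$, and it can fail when $\ln(1/t)=R^a$, for any small $a>0$ (Proposition~\ref{p:sharp}).
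We give no other criterion for irregular tails at such times, and we do not identify the rate function on the
exceptional scales. The time thresholds of items 1 and 2 are shown to be necessary only for unperturbed processes.
\end{enumerate}

\subsection{Motivation: the short time regime and earlier work}

\textbf{1. Time scales $r_\e=\e^{-1}$ and longer.} Here sample path LDPs for L\'evy processes are classical
\cite{LS,Mog}. Bridges with bounded jumps and $r_\e=\e^{-1}$ are treated in \cite{Yang}. The rate function depends on the L\'evy measure.

\textbf{2. Marginals on short time scales.} A very large sum of light-tailed variables is typically made of nearly equal
summands. This was described by Frisch and Sornette \cite{FS} and developed by Broniatowski and Cao \cite{BC}.
Under smoothness assumptions, sharp tail asymptotics of sums and compound Poisson sums were obtained by exponential
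tilting in \cite{BKR,Jen,BK,AHLT}. For continuous time random walks see \cite{WBB}. Upper bounds for L\'evy densities in terms of the Legendre transform appear in \cite{KS}.

\textbf{3. Paths on short time scales.} The only earlier sample path LDP for bridges in this regime that we know of is that of
\cite{HW}, which builds on Wetzel's thesis. Its authors point out that their rate function is the one of Sanov's theorem,
although their proof does not use that theorem.

\subsection{A direct approach: tilted jumps and Sanov's theorem}

\textbf{I.} The jump times of the bridge are independent and uniform. Hence Sanov's theorem gives the entropy LDP
as soon as the path consists, up to superexponentially small probability, of jumps close to a single vector $\ell\hx$.

\textbf{II.} We prove this concentration by an Esscher transform and a lower bound on the density at $z$. At very short
times it matters that $R/\ell$ is not an integer. We show that the cost of rounding is smaller than the cost of using jumps of
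the wrong size.

\textbf{III.} For the converse we bound from below the probability of following a polygon. The LDP then yields a family of convexity inequalities, and a supporting hyperplane provides the tilt.
Item 4 comes from a growth lemma of the kind used in Wiman--Valiron theory \cite{Hay}.

\subsection{Organization of the article}

Section~\ref{s:results} defines the bridge and states the hypotheses and results. Subsection~\ref{ss:basic} contains
the reduction to Sanov's theorem. Subsections~\ref{ss:RV} and~\ref{ss:convex} treat regularly varying and convex
tails, and Subsections~\ref{ss:density} and~\ref{ss:general} treat arbitrary tails. The negative results are proved in
Subsection~\ref{ss:negative}, and the sufficient conditions for perturbations in Appendix~\ref{a:suff}.

\section{Object of study and main results}\label{s:results}

\subsection{The process, its bridge and the basic notation}

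Let $L=\eta+\xi$, where $\eta$ is a compound Poisson process with L\'evy measure $\rho(y)dy=e^{-f(y)}dy$ of mass $\lambda$,
and $\xi$ is an independent L\'evy process. We write $\PP$ and $\EE$ for the unconditioned law and expectation, and put
\begin{gather*}
\rho_\theta(y)=e^{\ip\theta y}\rho(y),\qquad \kappa(\theta)=\int\rho_\theta-\lambda,\qquad
\kappa^*(w)=\sup_\theta\big(\ip\theta w-\kappa(\theta)\big),\\
\bar\kappa_\xi(r)=\max_{|u|\le r}\ln\EE e^{\ip u{\xi_1}},\qquad \|\zeta\|=\sup_{s\le t}|\zeta_s|.
\end{gather*}
Let $q_t$ be a fixed density of the absolutely continuous part of the law of $\xi_t$. Positive constants $c,C$ may change from line to line.

The bridge is defined through a measure $\bQ$, which we describe according to the number $m$ of jumps of $\eta$.
For $m\ge1$, let $\xi$ have its own law and let $U_1,\dots,U_m$ be independent and uniform on $[0,1]$. Give the jumps the weight
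\[
e^{-\lambda t}\frac{t^m}{m!}\,\rho(W_1)\cdots\rho(W_m)\,dW_1\cdots dW_{m-1},\qquad W_m=z-\xi_t-\sum_{i<m}W_i .
\]
The path is $L_{ts}=\xi_{ts}+\sum_iW_i\mathbf 1\{U_i\le s\}$. For $m=0$, put mass $e^{-\lambda t}q_t(z)$ on a bridge of
$\xi$, whose version will not matter. The total mass $\mu_t(z)$ of $\bQ$ is the usual density of $L_t$ at $z$, and the law of the
bridge is $\bP=\bQ/\mu_t(z)$. Finally, let
$\mu^\eta_s(y)=e^{-\lambda s}\sum_{m\ge1}s^m\rho^{*m}(y)/m!$.

\subsection{The hypotheses and the main results}

\subsubsection{The hypotheses on the L\'evy process}

The following two hypotheses are assumed throughout.
\begin{enumerate}
\item[I] The density $\rho$ is bounded, it charges every half-space $\{\ip\theta y>0\}$, $\theta\neq0$, and
$f(y)/|y|\to\infty$ as $|y|\to\infty$.
\item[II] There is $b>1$ such that $\bar\kappa_\xi(b|\theta|)\le\kappa(\theta)^{1/b}$ for all large $|\theta|$, and
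$q_t(z)\le e^{-bt\kappa^*(v)}$ for all small $\e$.
\end{enumerate}
Hypothesis II says that $\xi$ is lighter than $\eta$. It holds for $\xi=0$; see also Subsection~\ref{ss:suff}.
By Hypothesis I and compactness of the sphere, $\kappa(\theta)\ge ce^{c|\theta|}-\lambda$. Hence $\nabla\kappa$ is a bijection
of $\bR^n$ with inverse $\nabla\kappa^*$. Since $\kappa^*\ge0$, the point $\theta=\nabla\kappa^*(w)$ satisfies
\begin{equation}\label{logbound}
\kappa(\theta)\le|\theta||w|,\qquad |\theta|\le C\ln(2+|w|).
\end{equation}
Also $\kappa^*(v)/\Lambda\to\infty$, because $\kappa$ is finite.

\subsubsection{First main result: regularly varying tails on all time scales (Theorem~\ref{th:RV})}

\begin{theorem}\label{th:RV}
Let $F(r)=f(r\hx)$ be regularly varying of index $\alpha>1$. Assume that $f(rw)/F(r)\to\Phi(w)$ as $r\to\infty$,
uniformly for $|w|=1$, where $\Phi$ is continuous and positive, and extend $\Phi$ homogeneously with degree $\alpha$.
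Assume that for some $p\in\bR^n$ the function $\ip pw-\Phi(w)$ has $\hx$ as its only maximizer.
Choose $\ell\to\infty$ with $(\alpha-1)F(\ell)\sim\ln\Lambda$.
\begin{enumerate}
\item[(i)] The entropy LDP holds with speed $N=R/\ell$ provided that
\begin{equation}\label{threshold}
\ln^+(1/t)=o(F(R)).
\end{equation}
\item[(ii)] If $\xi=0$ and \eqref{threshold} fails, then the entropy LDP holds with no speed.
\end{enumerate}
\end{theorem}

A vector $p$ exists for every direction $\hx$ if $\Phi$ is strictly convex, for example if $f$ is radial.

\subsubsection{Second main result: convex tails on all time scales (Theorem~\ref{th:convex})}

\begin{theorem}\label{th:convex}
Let $f(y)-F(|y|)$ be bounded, where $F:[0,\infty)\to\bR$ is convex and nondecreasing. Put
$Z(r)=\int e^{ry_1-F(|y|)}dy$, define $\vartheta$ by $Z'(\vartheta)=\Lambda$, and let $N=tZ(\vartheta)$. Consider the condition
\begin{equation}\label{gap}
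\lim_{r\to\infty}\big[F((1+\delta)r)+F((1-\delta)r)-2F(r)\big]=\infty\qquad\text{for every }\delta\in(0,1).
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{gap} holds and $N\to\infty$, then the entropy LDP holds with speed $N$.
\item[(ii)] If $\xi=0$ and $N\not\to\infty$, then the entropy LDP holds with no speed.
\item[(iii)] If $\xi=0$, $f=F(|\cdot|)$ and \eqref{gap} fails, then there is a sequence of short time scales with
$N\to\infty$ along which the entropy LDP holds with no speed. If $F(r)/(r\ln r)\to\infty$, one can take $t=1$.
\end{enumerate}
\end{theorem}

\subsubsection{Third main result: a criterion for arbitrary tails (Theorem~\ref{th:general})}

Put $\omega(r)=1+r+\ln^+\sup_y\rho(y)e^{r|y|}$. Let $\Gamma=R$ if $\xi=0$, and $\Gamma=\min(R,\Lambda)$ otherwise.
\begin{enumerate}
\item[III] The density $\rho$ is bounded away from $0$ near the origin, and $\omega(C\ln\Lambda)=\Gamma^{o(1)}$ for every $C>0$.
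\end{enumerate}
The second requirement holds in each of the following cases:
\begin{itemize}
\item $f(y)/(|y|\ln|y|)\to\infty$ and $t\ge R^{-K}$ for some $K$, since then $\omega(r)=e^{o(r)}$;
\item $f(y)\ge|y|^\beta$ for some $\beta>1$ and all large $|y|$, and $\ln^+(1/t)=R^{o(1)}$, since then $\omega$ grows polynomially.
\end{itemize}
We begin with a density estimate. The error term in \cite[Theorem 2]{HW} is $o(R/\ell)$, with $\ell$ as in Theorem~\ref{th:RV}.

\begin{prop}\label{p:density}
Assume Hypothesis III and fix $c,C,\delta>0$. Uniformly for $ct\le s\le t$ and $|y|\le CR$,
\[
\ln\mu^\eta_s(y)=-s\kappa^*(y/s)+O(R^{1/2+\delta}).
\]
\end{prop}

\begin{theorem}\label{th:general}
Assume Hypothesis III, let $\ell=\ell_\e>0$ and put $N=R/\ell$.
\begin{enumerate}
\item[(i)] The entropy LDP holds with speed $N$ if and only if there are $\theta=\theta_\e\in\bR^n$ such that, for every $u\in\bR^n$,
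\begin{equation}\label{crit}
\psi_\e(u):=\frac\ell\Lambda\Big[\kappa\Big(\theta+\frac u\ell\Big)+\kappa^*(v)-\ip\theta v\Big]
\ \longrightarrow\ \psi(u):=e^{\ip u\hx}-1 .
\end{equation}
\item[(ii)] Let $n=1$ or let $\rho$ be radial. Put $k(r)=\kappa(r\hx)$ and $\vartheta=(k')^{-1}$.
Then the condition in (i) is equivalent to \eqref{Pi}.
\item[(iii)] In the setting of (ii), let $f(y)/(|y|\ln|y|)\to\infty$. There is a set $E\subset[1,\infty)$, depending only on $\rho$ and $\hx$,
with $\int_{E\cap[1,X]}d\Lambda/\Lambda=o(\ln X)$ as $X\to\infty$, such that for $\Lambda\notin E$ the entropy LDP holds with speed
$t\,k'(\vartheta(\Lambda))^2/k''(\vartheta(\Lambda))$. If $\rho$ has bounded support, one can take $E=\emptyset$.
\end{enumerate}
\end{theorem}

The range $\ln^+(1/t)=R^{o(1)}$ for Weibull-bounded densities is optimal in the following sense.

\begin{prop}\label{p:sharp}
Let $n=1$, $\xi=0$ and $a\in(0,1)$. There is a continuous positive density $\rho$, with $f(y)\ge|y|^{1+a/5}$ for large $|y|$,
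that has the following property. Along $R\in\mathbb N$ and $t=\exp(-R^a)$, condition \eqref{crit} holds with $N\to\infty$, but with probability
tending to one the bridge consists of a single jump.
\end{prop}

\subsection{Sufficient conditions for the perturbation $\xi$ (Hypothesis II)}\label{ss:suff}

\begin{lemma}\label{l:suff}
Hypothesis II holds in each of the following cases. In (ii) and (iii), $f$ is as in Theorem~\ref{th:RV}.
\begin{enumerate}
\item[(i)] $\xi$ is a Brownian motion with drift, with any covariance matrix.
\item[(ii)] $R^{-K}\le t<R^\gamma$ for some $K$ and $\gamma\in(0,1)$, and $\xi$ satisfies Hypothesis II of \cite{HW}. What we use of it is that
$\xi_1$ is absolutely continuous outside a compact set and that, for some $\aleph>1-1/\alpha$, one has
$q_s(y)\le\exp(-|y|(\ln|y|)^\aleph)$ for large $|y|$ and $s<|y|^\gamma$.
\item[(iii)] Condition \eqref{threshold} holds, $\bar\kappa_\xi(r)\le\exp(Cr^\beta)$ for some $0<\beta<\alpha/(\alpha-1)$, and each
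$\xi_s$ has a continuous density $q_s\le C(1+s^{-K})$, for a fixed $K$.
\end{enumerate}
\end{lemma}

\section{Proofs of the main results}

\subsection{Reduction to Sanov's theorem and basic estimates}\label{ss:basic}

Given $\ell>0$ and $\delta\in(0,\frac12)$, let $\cB_\delta=\{y:|y-\ell\hx|\le\delta\ell\}$. Let $\Xi^\delta$ be the bridge of $L$ with
all jumps $W_i\in\cB_\delta$ removed.

\begin{lemma}\label{l:sanov}
Let $N=R/\ell\to\infty$. The entropy LDP holds with speed $N$ if, for every $\delta\in(0,\frac12)$,
\begin{equation}\label{rigid}
N^{-1}\ln\bP\big(m=0\text{ or }\|\Xi^\delta\|>\delta R\big)\to-\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be the number of $i$ with $W_i\in\cB_\delta$. List the corresponding times $U_i$ in the order of their indices, and
continue the list with independent uniform variables. The result is an i.i.d.\ uniform sequence. Let $\Theta$ be the empirical distribution
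function of its first $\lceil N\rceil$ terms.

By Sanov's theorem \cite[Theorem 6.2.10]{DZ}, the empirical measure obeys the LDP in the weak topology, with speed $N$ and with the relative
entropy as rate function. The map from a measure to its distribution function is continuous into the uniform norm at each
atomless measure, hence at each measure of finite entropy. This is enough for the contraction principle
\cite[Theorem 4.2.1 and the remarks after it]{DZ}. So $\hx\Theta$ obeys the entropy LDP with speed $N$.

Suppose that $m\ge1$ and $\|\Xi^\delta\|\le\delta R$. The condition $L_t=z$ gives $|N-J|\le\delta(N+J)$, so $J\le3N$ and
$|N-J|\le4\delta N$. Removing $\Xi^\delta$ and replacing the remaining jumps by $\ell\hx$ changes $Y$ by at most $4\delta$. Replacing $J$ and $N$ by
$\lceil N\rceil$ changes it by at most $4\delta+2/N$ more. Thus $\sup_s|Y(s)-\hx\Theta(s)|\le9\delta$ for small $\e$.
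By \eqref{rigid}, both LDP bounds pass to $Y$ up to an enlargement of sets by $9\delta$. Let $\delta\to0$ and use that $I$ has compact sublevel sets.
\end{proof}

For $m\ge1$, let $\eta^\circ$ be the compound Poisson part of the bridge without the jump $W_m$. The function $\kappa_\zeta(\theta)=\ln\EE e^{\ip\theta{\zeta_1}}$
is the cumulant function of a L\'evy process $\zeta$.

\begin{lemma}\label{l:basic}
Let $\theta\in\bR^n$.
\begin{enumerate}
\item[(i)] For measurable $G,g\ge0$,
\[
\int_{\{m\ge1\}}G(\eta^\circ,\xi)\,g(W_m)\,d\bQ\le t\,\sup(g\rho_\theta)\,e^{-\ip\theta z}\,\EE\big[G(\eta,\xi)e^{\ip\theta{L_t}}\big].
\]
\item[(ii)] For a L\'evy process $\zeta$ with all exponential moments, and $a,r>0$,
\[
\EE\big[e^{\ip\theta{\zeta_t}};\|\zeta\|\ge r\big]\le2n\exp\Big(-ar/\sqrt n+t\max_{|u|\le a}\kappa_\zeta(\theta+u)\Big).
\]
\item[(iii)] If $\cE$ is a symmetric convex body and $\rho_\theta\ge a$ on $y/m+\cE$, then
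$\rho^{*m}(y)\ge e^{-\ip\theta y}a^m|\cE|^{m-1}m^{-n}$.
\item[(iv)] Let $N=R/\ell$, and let $h\ge0$ satisfy $h(y)\ge A|y|/\ell$ outside $\cB_\delta$. Put $\mathsf S=\sup e^h\rho_\theta$,
$\mathsf J=\int e^h\rho_\theta$ and $c_0=(b-1)/(2\sqrt n)$. If $|\theta|$ is large, then
\[
\bQ\big(m\ge1,\ \|\Xi^\delta\|>\delta R\big)\le t\,\mathsf S\,e^{-\ip\theta z+2t\mathsf J}\big(e^{-\delta AN/2}+2ne^{-c_0\delta|\theta|R}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $t^m/m!\le t\cdot t^{m-1}/(m-1)!$, the left side is at most $t\,\EE[G(\eta,\xi)(g\rho)(z-L_t)]$. Now write $\rho=e^{-\ip\theta\cdot}\rho_\theta$.

(ii) Under the Esscher transform with parameter $\theta$, apply Doob's inequality to the martingales
$\exp(\ip u{\zeta_s}-s[\kappa_\zeta(\theta+u)-\kappa_\zeta(\theta)])$, where $u$ is $\pm a$ times a coordinate vector.

(iii) The function $\mathbf 1_\cE^{*m}$ is even, and log-concave by Pr\'ekopa's theorem. So it is largest at $0$. It has
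integral $|\cE|^m$ and is supported in $m\cE$, which gives $\mathbf 1_\cE^{*m}(0)\ge|\cE|^{m-1}m^{-n}$.

(iv) On the event in question, $\sum_ih(W_i)\ge\delta AN/2$ or $\|\xi\|\ge\delta R/2$. In the first case use (i) with $g=e^h$ and $G=\exp\sum_{i<m}h(W_i)$.
In the second use (i), and then (ii) for $\xi$ with $a=(b-1)|\theta|$. In both cases $\bar\kappa_\xi(b|\theta|)\le\kappa(\theta)\le\mathsf J$ by Hypothesis II.
\end{proof}

Lower bounds will start from the following two facts, valid for every $m\ge1$. The second comes from Doob's $L^2$ inequality.
\begin{equation}\label{oneterm}
\mu_t(z)\ge e^{-\lambda t}(t/m)^m\,\EE\rho^{*m}(z-\xi_t),\qquad \PP\big(\|\xi\|\le C(t+\sqrt t)\big)\ge\tfrac12 .
\end{equation}

\subsection{Proof of the LDP for regularly varying tails (Theorem~\ref{th:RV}(i))}\label{ss:RV}

Put $B=F(\ell)$. Condition \eqref{threshold} is equivalent to $\ln\Lambda=o(F(R))$, hence to $N\to\infty$. We have
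\begin{equation}\label{tN}
t=N\ell/\Lambda=Ne^{-(\alpha-1+o(1))B}.
\end{equation}
By the uniform convergence theorem and Potter's bounds \cite[Section 1.5]{BGT}, $f(\ell w)/B\to\Phi(w)$ locally uniformly for $w\ne0$, and
$f(\ell w)\ge cB|w|^{\alpha'}$ for $|w|\ge1$, with some $\alpha'>1$. Since $f$ is bounded below, $f(\ell w)\ge B(\Phi(w)-o(1))$ uniformly on all compact sets.

\textbf{Lower bound.} Use \eqref{oneterm} with $m=\lceil N\rceil$, and Lemma~\ref{l:basic}(iii) with $\theta=0$ and a unit cube. As $t+\sqrt t=o(R)$,
all jumps involved are $\ell(\hx+o(1))$. With \eqref{tN} we get
\begin{equation}\label{RVlow}
\ln\mu_t(z)\ge-(\alpha+o(1))NB .
\end{equation}

\textbf{Upper bound.} Let $\Psi(w)=\ip pw-\Phi(w)$. Differentiating along the ray through $\hx$ gives $\ip p\hx=\alpha$, so $\max\Psi=\alpha-1$.
Fix $\delta$ and put $\chi(w)=|w|\mathbf 1\{|w-\hx|>\delta\}$. The maximizer of $\Psi$ is unique and $\Phi$ is superlinear. So there is $a>0$ with
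\[
\Psi+a\chi\le\alpha-1,\qquad\sup(a\chi-\Phi)<\alpha-1 .
\]
For $\gamma\in(0,\frac12)$, a convex combination of these two inequalities gives
\[
0\le\sigma:=\sup_w\big[(1-\gamma)\ip pw-\Phi(w)+a\chi(w)\big]<\alpha-1 .
\]
Apply Lemma~\ref{l:basic}(iv) with $\theta=(1-\gamma)pB/\ell$, $h(y)=aB\chi(y/\ell)$ and $A=aB$. The bounds on $f$ give
$\mathsf S+\mathsf J\le e^{(\sigma+o(1))B}$, so $t\mathsf S+t\mathsf J\le N$ by \eqref{tN}. Also
$|\theta|R\ge\ip\theta z=(1-\gamma)\alpha NB\ge NB/2$. Dividing by $\mu_t(z)$ and using \eqref{RVlow},
\[
\ln\bP\big(m\ge1,\ \|\Xi^\delta\|>\delta R\big)\le NB\big(\gamma\alpha-\tfrac\delta2\min(a,c_0)+o(1)\big).
\]
Moreover $t\kappa^*(v)\ge\ip\theta z-t\mathsf J\ge(1-\gamma)\alpha NB-N$. By Hypothesis II,
\[
\ln\bP(m=0)\le-NB\big(\alpha(b(1-\gamma)-1)-o(1)\big).
\]
For small $\gamma$ both bounds are at most $-cNB$. Since $B\to\infty$, this proves \eqref{rigid}.\qed

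\subsection{Proof of the LDP for convex tails (Theorem~\ref{th:convex}(i))}\label{ss:convex}

We use a standard fact; see \cite[Section 5]{LV} and \cite{KiSa}. There are $c_1,C_1>0$, depending only on $n$, such that every
log-concave probability density $\pi$ on $\bR^n$ with mean $y_0$ and covariance $\Sigma$ satisfies
\begin{equation}\label{LC}
c_1\mathbf 1\{|w|\le c_1\}\le\sqrt{\det\Sigma}\;\pi(y_0+\Sigma^{1/2}w)\le C_1e^{-c_1|w|},\qquad w\in\bR^n.
\end{equation}
Put $Z=Z(\vartheta)$, $\theta=\vartheta\hx$ and $\pi(y)=Z^{-1}e^{\vartheta y_1-F(|y|)}$. The mean of $\pi$ is $\ell\hx$, where $\ell=Z'(\vartheta)/Z=R/N$.
Both $\vartheta$ and $\ell$ tend to infinity, and $Z\ge ce^\vartheta$. Write $\pi=\pi_0e^{-D}$, where
\[
\pi_0=\pi(\ell\hx),\qquad D(y)=F(|y|)-F(\ell)-\vartheta(y_1-\ell).
\]
The function $D$ is convex, $D(\ell\hx)=0$, and $\rho_\theta\asymp Z\pi_0e^{-D}$. Let $\cE=\{\Sigma^{1/2}w:|w|\le c_1\}$. By \eqref{LC},
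\begin{equation}\label{Dbounds}
D\le C\ \text{ on }\ell\hx+\cE,\qquad D(\ell\hx+w)\ge c_1|\Sigma^{-1/2}w|-C,\qquad\pi_0|\cE|\asymp1 .
\end{equation}

\textbf{Step 1: the size of $\cE$.} Let $|w|=\delta\ell$. If $w$ is parallel to $\hx$, then $D(\ell\hx+w)+D(\ell\hx-w)\to\infty$ by \eqref{gap}.
If $w\perp\hx$, this sum equals $2F(\ell\sqrt{1+\delta^2})-2F(\ell)$, which also diverges. By symmetry each principal axis of $\cE$ can be taken
parallel or orthogonal to $\hx$. Hence $\cE$ has diameter $o(\ell)$. For fixed $\delta$, \eqref{Dbounds} now gives
\[
A:=\min_{|y-\ell\hx|=\delta\ell}D(y)\to\infty .
\]
As $F$ is nondecreasing, $D((1-s)\ell\hx)\le s\vartheta\ell$ for $s\in[0,1]$. In particular $AN\le\vartheta R$. For the same reason,
$D(\ell\hx+w)\le1$ whenever $|w+\hx/(2\vartheta)|\le1/(2\vartheta)$. Every vector of length $1/\vartheta$ is a difference of two such $w$.
So \eqref{Dbounds} shows that $\cE$ contains the centred ball of radius $c/\vartheta$.

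\textbf{Step 2: rounding the number of jumps.} We claim that, for at least one sign,
\begin{equation}\label{cheap}
D\big((1\pm\tfrac\delta2)\ell\hx\big)\le C_\delta A .
\end{equation}
Let $y$ attain the minimum defining $A$, so that $A=D(|y|\hx)+\vartheta(|y|-y_1)$. If $\big||y|-\ell\big|\ge\delta\ell/2$, then
\eqref{cheap} follows from $D(|y|\hx)\le A$ and convexity. Otherwise the identity $\delta^2\ell^2=(|y|-\ell)^2+2\ell(|y|-y_1)$ gives
$A\ge\frac38\delta^2\vartheta\ell-C$, and \eqref{cheap} holds with the minus sign.

Take $m=\lfloor N\rfloor$ if the sign is plus and $m=\lceil N\rceil$ if it is minus. The point $2z/m-\ell\hx$ lies on the segment from $\ell\hx$ to the point in
\eqref{cheap}, at relative position at most $8/(\delta N)$. Hence $D(2z/m-\ell\hx)\le o(A)$. By convexity and \eqref{Dbounds}, $D\le o(A)$ on $z/m+\cE/2$.

Since $t=N/Z$, we have $t+\sqrt t=o(N/\vartheta)$. So with probability at least $\frac12$ we have $\xi_t\in m\cE/4$ and $\vartheta|\xi_t|=o(N)$.
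Now \eqref{oneterm} and Lemma~\ref{l:basic}(iii), applied with $\cE/4$, give
\begin{equation}\label{convlow}
\mu_t(z)\ge\pi_0\,e^{-\vartheta R-o(AN)} .
\end{equation}

\textbf{Step 3: the upper bound.} Outside $\cB_\delta$, convexity gives $D(y)\ge A|y-\ell\hx|/(\delta\ell)\ge A|y|/(2\ell)$. So
Lemma~\ref{l:basic}(iv) applies with $h=D^+/2$ and with $A/4$ in place of $A$. By \eqref{Dbounds}, $\mathsf S\le CZ\pi_0$ and $\mathsf J\le CZ$.
Using \eqref{convlow} and $\vartheta R\ge AN$, we obtain
\[
\ln\bP\big(m\ge1,\ \|\Xi^\delta\|>\delta R\big)\le-AN\big(\delta\min(\tfrac18,c_0)-o(1)\big).
\]
Finally $t\kappa^*(v)\ge\vartheta R-CN$ and $\pi_0\ge c\ell^{-n}$. Hypothesis II gives $\ln\bP(m=0)\le-(b-1-o(1))\vartheta R$.
This proves \eqref{rigid}.\qed

\subsection{Proof of the density estimate (Proposition~\ref{p:density})}\label{ss:density}

Let $\PP^\theta$ be the Esscher transform, under which $\eta$ has L\'evy density $\rho_\theta$. Suppose that $|\theta|\le C\ln\Lambda$ and put
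$\omega_*=\omega(|\theta|+2)=\Gamma^{o(1)}$. Then $\rho_\theta(y)\le e^{-|y|}$ for $|y|\ge\omega_*$. Consequently
\begin{equation}\label{moment}
\int|y|^2e^{|y|/(2\omega_*)}\rho_\theta(y)\,dy\le2\omega_*^2(\kappa(\theta)+\lambda)+C .
\end{equation}
Note also that $\ln\Lambda=\Gamma^{o(1)}$ and $\Gamma\le R$.

Take $\theta=\nabla\kappa^*(y/s)$. By \eqref{logbound}, $|\theta|\le C\ln\Lambda$ and $s\kappa(\theta)\le CR\ln\Lambda$. Lemma~\ref{l:basic}(i), applied to $\eta$ alone, gives the upper bound
$\mu_s^\eta(y)\le se^{\omega(|\theta|)-s\kappa^*(y/s)}$.

For the lower bound split $s=s_1+s_2$ with $s_1=s/R$. Under $\PP^\theta$, the vector $\eta_{s_2}$ has mean $y+O(1)$, and by \eqref{moment} its
variance is at most $R^{1+o(1)}$. Put $d=R^{1/2+\delta/2}$, where we may assume $\delta<1$. Chebyshev's inequality and $s_1\kappa(\theta)\le C\ln\Lambda$ give
\[
\PP(|\eta_{s_2}-y|\le d)\ge\tfrac12\exp\big(-s\kappa^*(y/s)-Cd\ln\Lambda\big).
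\]
The density $\rho$ is bounded below on a cube around $0$, and $c/\Lambda\le s_1\le1$. Using $\lceil Cd\rceil$ jumps in Lemma~\ref{l:basic}(iii), we get
$\mu^\eta_{s_1}(w)\ge\exp(-Cd\ln(\Lambda R))$ for $|w|\le d$. The inequality $\mu_s^\eta(y)\ge\EE\mu^\eta_{s_1}(y-\eta_{s_2})$ completes the proof.\qed

\subsection{Proof of the criterion for arbitrary tails (Theorem~\ref{th:general})}\label{ss:general}

\subsubsection{Comparison with the tilted process}

We write $\cN$ for any quantity that is $O(R\Gamma^{-c})$ for some $c>0$. Call $\theta=\theta_\e$ \emph{admissible} if $|\theta|\to\infty$ and
$\kappa(\theta)\le(|\theta|+1)\Lambda$. In that case $|\theta|\le C\ln\Lambda$, and $t\bar\kappa_\xi(b|\theta|)=\cN$ by Hypothesis II. The saddle point
$\theta_0=\nabla\kappa^*(v)$ is admissible.

A \emph{polygon} is a family $\mathbf p=(s_i,a_i)_{i=0}^n$ with $s_i\ge0$, $a_i\in\bR^n$, $\sum s_i=1$ and $\sum s_ia_i=\hx$. Its $j$-th vertex is the point
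$\sum_{i\le j}s_ia_i$, reached at time $\sum_{i\le j}s_i$.

\begin{lemma}\label{l:compare}
Fix $c,C,\gamma,M>0$. For small $\e$ the following hold.
\begin{enumerate}
\item[(i)] If $s_i\ge c$ and $|a_i|\le C$ for all $i$, then the probability that $Y$ is within $\gamma$ of every vertex of $\mathbf p$ at the corresponding time is at least
$\exp\big(-t\big[\sum_is_i\kappa^*(\Lambda a_i)-\kappa^*(v)\big]-\cN\big)$.
\item[(ii)] $\bP\big(m=0\text{ or }|W_m|+\|\xi\|>\gamma R\big)\le e^{-MR}$.
\item[(iii)] For admissible $\theta$ and every measurable $G$,
\[
\bP(m\ge1,\ \eta^\circ\in G)\le\exp\big(t[\kappa(\theta)+\kappa^*(v)-\ip\theta v]+\cN\big)\,\PP^\theta(\eta\in G).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict $\bQ$ to paths for which $\eta$ jumps in each of the $n+1$ time intervals. Given $\xi$, the increments $y_0,\dots,y_{n-1}$ of $\eta$ then have density
$\prod_{i=0}^n\mu^\eta_{s_it}(y_i)$, where $y_n=z-\xi_t-\sum_{i<n}y_i$. Integrate over unit cubes centred at $Rs_ia_i$, $i<n$, and over the event in \eqref{oneterm}.
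By \eqref{logbound}, the map $y\mapsto s_it\kappa^*(y/(s_it))$ has Lipschitz constant $O(\ln\Lambda)$ in the relevant range. If $\xi\ne0$, then $t\ln\Lambda=\cN$.
So Proposition~\ref{p:density} shows that the event in (i) has $\bQ$-mass at least $\exp(-t\sum s_i\kappa^*(\Lambda a_i)-\cN)$.
Taking all $a_i=\hx$ gives the lower bound in
\begin{equation}\label{mu}
\ln\mu_t(z)=-t\kappa^*(v)+\cN .
\end{equation}
The upper bound follows from Lemma~\ref{l:basic}(i) with $\theta_0$, and from Hypothesis II for the term $m=0$. This proves (i).
Part (iii) follows from \eqref{mu} and Lemma~\ref{l:basic}(i).

For (ii), note first that $\ln\bP(m=0)\le-(b-1)t\kappa^*(v)+\cN$ and $t\kappa^*(v)/R\to\infty$. Next use Lemma~\ref{l:basic}(i) with $\theta_0$ and
$g=\mathbf 1\{|y|>\gamma R/2\}$. For every fixed $M'$ we have $\ln\sup(g\rho_{\theta_0})\le\omega(|\theta_0|+M')-M'\gamma R/2$, which handles $W_m$.
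The event $\|\xi\|>\gamma R/2$ is handled by Lemma~\ref{l:basic}(i) and (ii) with $a=(b-1)|\theta_0|\to\infty$.
\end{proof}

\begin{lemma}\label{l:admissible}
If $\limsup\psi_\e(u)\le\psi(u)$ for all $u$, then $\psi_\e(0)\to0$, $\ell\ge c>0$, and $\theta$ is admissible.
\end{lemma}

\begin{proof}
The Fenchel--Young inequality gives $\psi_\e(u)\ge\ip u\hx$, and this linear function is tangent to $\psi$ at $0$. By convexity, $\psi_\e(0)\to0$ and
$\nabla\kappa(\theta)/\Lambda=\nabla\psi_\e(0)\to\hx$. In particular $|\theta|\to\infty$. The second differences of $\psi_\e$ at $0$ in the coordinate directions are bounded.
As $2(\cosh w-1)\ge w^2$, this gives $\int|y|^2\rho_\theta\le C\ell\Lambda$.

Let $\rho$ be bounded below on $\{|y|\le4r_0\}$. The $\rho_\theta$-mass of $\{|y|\le r_0\}$ is at most $C$ times that of the ball of radius $r_0$ around $3r_0\theta/|\theta|$. Hence
$\Lambda/2\le\int|y|\rho_\theta\le C\int|y|^2\rho_\theta$, and so $\ell\ge c$. Now $\psi_\e(0)\to0$ gives $\kappa(\theta)\le\ip\theta v+o(\Lambda)$.
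\end{proof}

\subsubsection{Sufficiency in part (i)}

Assume \eqref{crit}. Let $\nu_\e$ be the image of $(\ell/\Lambda)\rho_\theta(y)dy$ under $y\mapsto y/\ell$. Then
\[
\int(e^{\ip uw}-1)\,\nu_\e(dw)=\psi_\e(u)-\psi_\e(0)\to\psi(u).
\]
Put $\varsigma(w)=\sum_{j=1}^n(\cosh w^{(j)}-1)$, where $w^{(j)}$ are the coordinates of $w$. Taking second differences in $u$ shows that the Laplace transform of $\varsigma\nu_\e$ converges everywhere to that of
the point mass $\varsigma(\hx)\delta_{\hx}$. Hence the restriction of $\nu_\e$ to $\{|w-\hx|\le\delta\}$ converges weakly to $\delta_{\hx}$. By subtraction,
\begin{equation}\label{badpart}
\int_{|w-\hx|>\delta}(e^{\ip uw}-1)\,\nu_\e(dw)\to0 ,
\end{equation}
locally uniformly in $u$ by convexity.

If $\ell>2\omega_*$, then $\rho_\theta\le e^{-|y|}$ on $\cB_\delta$, and the restriction would have mass $O(1/\Lambda)$. So $c\le\ell\le\Gamma^{o(1)}$.
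Therefore $N\to\infty$, $N=O(R)$ and $\cN=o(N)$.

Let $\zeta$ be the sum of the jumps of $\eta$ that lie outside $\cB_\delta$. Under $\PP^\theta$, the quantity $t\kappa_\zeta(u/\ell)$ is $N$ times the integral in \eqref{badpart}.
Lemma~\ref{l:basic}(ii), with tilt $0$ and $a=M/\ell$, gives for every $M$
\[
\ln\PP^\theta(\|\zeta\|\ge\delta R/2)\le-M\delta N/(2\sqrt n)+o(N).
\]
The prefactor in Lemma~\ref{l:compare}(iii) is $\exp(N\psi_\e(0)+\cN)=e^{o(N)}$. Together with Lemma~\ref{l:compare}(ii) for $\gamma=\delta/2$, this proves \eqref{rigid}.\qed

\subsubsection{Necessity in part (i)}

Assume that the entropy LDP holds with speed $N$.

\textbf{Step 1: $\cN=o(N)$.} The LDP gives $\bP(\ip{Y(1/2)}\hx>3/4)\ge e^{-CN}$. By Lemma~\ref{l:compare}(ii) and (iii), this probability is at most
$e^{-R}+e^{\cN}\PP^{\theta_0}(\ip{\eta_{t/2}}\hx>0.7R)$. Under $\PP^{\theta_0}$ the mean of $\eta_{t/2}$ is $z/2$. By \eqref{moment} and Chernoff's inequality, the last probability is at most
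$\exp(-rR/5+r^2R\,\Gamma^{o(1)})$ for $0<r\le1/(2\omega_*)$. A suitable $r=\Gamma^{-o(1)}$ gives $N\ge R\,\Gamma^{-o(1)}$.

\textbf{Step 2: a bound for convergent polygons.} Define
\[
K(a)=\frac\ell\Lambda\big[\kappa^*(\Lambda a)-\kappa^*(v)-\ip{\theta_0}{\Lambda a-v}\big],\qquad\cC(\mathbf p)=\sum_is_iK(a_i).
\]
The function $K$ is convex and nonnegative, and $K(\hx)=0$. Let $H=\psi^*$. Thus $H(r\hx)=r\ln r-r+1$ for $r\ge0$, and $H=\infty$ elsewhere.
If polygons $\mathbf p_\e$ converge to a polygon $(s_i,a_i)$ with all $s_i>0$, then
\begin{equation}\label{claimA}
\liminf\cC(\mathbf p_\e)\ge\sum_is_iH(a_i).
\end{equation}
To see this, let $G_\gamma$ be the set of paths that come within $\gamma$ of each limiting vertex at some time within $\gamma$ of the corresponding time.
Lemma~\ref{l:compare}(i) gives $\ln\bP(Y\in G_\gamma)\ge-N\cC(\mathbf p_\e)-o(N)$. So the LDP yields $\liminf\cC(\mathbf p_\e)\ge\inf\{I(\varphi):\varphi\in\overline{G_\gamma}\}$.
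The sublevel sets of $I$ are compact sets of continuous paths. Hence, as $\gamma\to0$, this infimum tends to the infimum over paths through the vertices. Jensen's inequality gives \eqref{claimA}.

\textbf{Step 3: a bound for all polygons.} Let $H_M(a)=\max_{|u|\le M}(\ip ua-\psi(u))$. Then $0\le H_M\le H$ and $H_M(a)\le M|a-\hx|$. We claim that, for every $M$,
\begin{equation}\label{claimB}
\liminf_{\e\to0}\ \inf_{\mathbf p}\Big[\cC(\mathbf p)-\sum_is_iH_M(a_i)\Big]\ge0 .
\end{equation}
Suppose instead that $\cC(\mathbf p)\le\sum s_iH_M(a_i)-\gamma$ along a sequence, with $\gamma>0$. Put $d(\mathbf p)=\sum s_i|a_i-\hx|$. For $\beta\in(0,1)$ define a polygon $\mathbf p^\beta$ by
\[
s_i'=\beta s_i+\frac{1-\beta}{n+1},\qquad s_i'(a_i'-\hx)=\beta s_i(a_i-\hx).
\]
Then $d(\mathbf p^\beta)=\beta d(\mathbf p)$, and $\cC(\mathbf p^\beta)\le\beta\cC(\mathbf p)$ by convexity. Passing to a subsequence, we are in one of two cases.

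If $d(\mathbf p)\ge4$, take $\beta=3/d(\mathbf p)$. Then $\cC(\mathbf p^\beta)\le3M$, and a subsequence of $\mathbf p^\beta$ converges to a polygon with positive weights and $d=3$.
But $\sum s_iH(a_i)<\infty$ forces $d\le2$. This contradicts \eqref{claimA}.

If $d(\mathbf p)\le4$, note that $sH_M(a)$ is a Lipschitz function of $(s,sa)$. So for a fixed $\beta$ close to $1$ we have
$\cC(\mathbf p^\beta)\le\sum s_i'H_M(a_i')-\gamma/2$. A convergent subsequence of $\mathbf p^\beta$ again contradicts \eqref{claimA}. This proves \eqref{claimB}.

\textbf{Step 4: construction of the tilt.} By \eqref{claimB} there is $M=M_\e\to\infty$ for which the infimum in \eqref{claimB} is at least $-1/M$. By Carath\'eodory's theorem
\cite[Corollary 17.1.5]{Roc}, this infimum is the value at $\hx$ of the convex envelope of $K-H_M$. The envelope is therefore finite on $\bR^n$, and it has a subgradient $q$ at $\hx$. Thus
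\[
K(a)-\ip q{a-\hx}\ge H_M(a)-1/M\qquad\text{for all }a.
\]
Put $\theta=\theta_0+q/\ell$. The Legendre transform of the left side is $\psi_\e$. Hence $\psi_\e(u)\le\psi(u)+1/M$ for $|u|\le M$.
By Lemma~\ref{l:admissible}, $\theta$ is admissible, $\psi_\e(0)\to0$ and $N=O(R)$.

\textbf{Step 5: the matching lower bound.} Fix $u$ and put $r=e^{\ip u\hx}$. Choose $s\in(0,1)$ with $sr<1$, and let $r'=(1-sr)/(1-s)$ and $u'=(\ln r')\hx$.
The LDP gives
\[
N^{-1}\ln\bP\big(|Y(s)-sr\hx|<\gamma\big)\ge-sH(r\hx)-(1-s)H(r'\hx)-o(1).
\]
By Lemma~\ref{l:compare}(ii) and (iii), the same probability is at most
\[
e^{-M'R}+e^{o(N)}\,\PP^\theta\Big(\big|\tfrac{\eta_{st}}R-sr\hx\big|\le2\gamma,\ \big|\tfrac{\eta_t-\eta_{st}}R-(1-s)r'\hx\big|\le3\gamma\Big)
\]
for every fixed $M'$. Apply Chernoff's inequality to the two independent increments, with parameters $u/\ell$ and $u'/\ell$. Since $H(r\hx)=\ip u{r\hx}-\psi(u)$, and likewise for $u'$, we find
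\[
s\big(\psi(u)-\psi_\e(u)\big)+(1-s)\big(\psi(u')-\psi_\e(u')\big)\le C\gamma+o(1).
\]
The second term is at least $-o(1)$ by Step 4. Letting $\gamma\to0$ gives $\liminf\psi_\e(u)\ge\psi(u)$, which proves \eqref{crit}.\qed

\subsubsection{Parts (ii) and (iii)}

\textbf{Proof of (ii).} Write $\vartheta=\vartheta(\Lambda)$, so that $\theta_0=\vartheta\hx$. By monotonicity of $k'$, relation \eqref{Pi} is equivalent to
\begin{equation}\label{Gamma}
k'(\vartheta+u/\ell)/\Lambda\to e^u\qquad\text{locally uniformly in }u\in\bR .
\end{equation}
For $n=1$, integrating \eqref{Gamma} gives \eqref{crit} with $\theta=\theta_0$. For radial $\rho$ we have $\kappa(\theta)=k(|\theta|)$ and $k'(0)=0$. So \eqref{Gamma} forces $\vartheta\ell\to\infty$.
Then $|\theta_0+u/\ell|=\vartheta+(\ip u\hx+o(1))/\ell$, and \eqref{crit} follows in the same way.

Conversely, assume \eqref{crit}. By convexity the gradients converge too, so $\nabla\kappa(\theta+u\hx/\ell)/\Lambda\to e^u\hx$ for $u\in\bR$. In both settings this gives $\theta/|\theta|\to\hx$.
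Lemma~\ref{l:admissible} gives $|\theta|\ell\to\infty$. Hence $k'(|\theta|+(u+o(1))/\ell)/\Lambda\to e^u$ for every $u$. By monotonicity, $\vartheta(a\Lambda)=|\theta|+(\ln a+o(1))/\ell$, which implies \eqref{Pi}.\qed

\medskip\noindent\textbf{Proof of (iii).} Let $j(r)=\int y_1^+e^{ry_1}\rho(y)dy$. For $r\ge0$ we have $k'=j+O(1)$ and $k''=j'+O(1)$. Put $\ell(\Lambda)=(j'/j)(\vartheta(\Lambda))$. Then
\begin{equation}\label{thetaprime}
\Lambda\vartheta'(\Lambda)=(k'/k'')(\vartheta(\Lambda))\sim1/\ell(\Lambda).
\end{equation}
As $\ln j$ is convex, $\ell(\Lambda)$ is nondecreasing. Moreover $j'\le\omega_*j+C$, and the tail assumption gives $\omega_*=\Lambda^{o(1)}$.
So $\phi(w)=\ln\ell(e^w)$ is nondecreasing and $\phi(w)=o(w)$. For each integer $M\ge1$, therefore,
\[
\int_{w_0}^X\big(\phi(w+M)-\phi(w-M)\big)\,dw\le2M\big(\phi(X+M)-\phi(w_0-M)\big)=o(X).
\]
Thus the set $E_M$ on which the integrand exceeds $1/M$ has density zero. By a diagonal argument there is a set $E'$ of density zero that contains each $E_M$ up to a bounded set.
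Let $E=\exp(E')$. If $\Lambda\to\infty$ outside $E$, then $\ell(a\Lambda)/\ell(\Lambda)\to1$ locally uniformly in $a>0$. Integrating \eqref{thetaprime} gives \eqref{Pi}.
The speed $R/\ell(\Lambda)$ is asymptotic to the one stated. If $\rho$ has bounded support, then $\phi$ converges and every $E_M$ is bounded.\qed

\subsection{Proofs of the negative results}\label{ss:negative}

With any speed, the entropy LDP forces $Y$ to converge in probability to the line $s\mapsto s\hx$. If $\xi=0$, then $Y$ has a jump of size at least $1/m$.
So the LDP fails if $m$ is tight along a subsequence.

\medskip\noindent\textbf{Proof of Theorem~\ref{th:RV}(ii).} Along a subsequence, $\ln(1/t)\ge cF(R)$. We have $\mu_t(z)\ge e^{-\lambda t}te^{-F(R)}$ and
$\rho^{*m}\le\lambda^{m-1}\sup\rho$. Hence $\bP(m>m_0)\le Ct^{m_0}e^{F(R)}$, which tends to $0$ if $m_0>1/c$.\qed

\medskip\noindent\textbf{Proof of Theorem~\ref{th:convex}(ii).} Along a subsequence, $N\le m_1$ for a fixed integer $m_1$. Choose $\vartheta'\in(0,\vartheta]$ so that the tilted density $\pi'$, defined as in
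Subsection~\ref{ss:convex}, has mean $z/m_1$. Then $N'=tZ(\vartheta')\le m_1$. Put $P=e^{-\lambda t-\vartheta'R}\pi'(z/m_1)$. By \eqref{LC}, $\sup\pi'\le C\pi'(z/m_1)$, so
$\bQ(m=i)\le P(CN')^i/i!$. By \eqref{LC} and Lemma~\ref{l:basic}(iii), $\bQ(m=m_1)\ge cP(N')^{m_1}$. Hence $\bP(m=i)\le C(Cm_1)^i/i!$ for $i\ge m_1$, and $m$ is tight.\qed

\medskip\noindent\textbf{Proof of Theorem~\ref{th:convex}(iii).} For some $\delta$, the expression in \eqref{gap} is bounded along a sequence $r\to\infty$. Choose $\Lambda$ so that the
mean $\ell$ of Subsection~\ref{ss:convex} runs through this sequence. Then choose $R$ so large that $N\to\infty$ and Hypothesis III holds. If $F(r)/(r\ln r)\to\infty$, the choice $R=\Lambda$, that is $t=1$, will do.

Let $\sigma^2$ be the variance of $y_1$ under $\pi$. The sum $D((1+\delta)\ell\hx)+D((1-\delta)\ell\hx)$ is bounded, so $\sigma\ge c\ell$ by \eqref{Dbounds}. By \eqref{LC} in dimension one, the density of $y_1$ is at least $c/\sigma$ on
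an interval $[\ell,\ell+c\sigma]$. So the measure $y_1^+\pi(y)dy/\ell$ gives mass at least $c$ to each outer third of this interval. Points of these two thirds differ by a factor bounded away from $1$.

If the entropy LDP held with some speed $R/\ell'$, Theorem~\ref{th:general} would give \eqref{Gamma} with $\ell'$ in place of $\ell$. Since $k'=j+O(1)$ on $[0,\infty)$, the image of
$y_1^+\pi(y)dy/\ell$ under $y\mapsto y_1/\ell'$ would have Laplace transform converging to $e^u$. It would thus converge to the point mass at $1$, a contradiction.\qed

\medskip\noindent\textbf{Proof of Proposition~\ref{p:sharp}.} Let $\beta=1+a/4$ and $\rho(y)=e^{-y^2}+\rho_1(y)$. Here $\rho_1$ is continuous and even, with $0\le\rho_1(y)\le e^{-|y|^\beta}$.
It equals $e^{-i^\beta}$ at each integer $i\ge2$, and it is supported on intervals of length $e^{-i^4}$ around the points $\pm i$. Then
$\int(1+|y|)e^{r|y|}\rho_1\le\exp(O(r^{4/3}))$ as $r\to\infty$, so $k'(r)\sim\frac{\sqrt\pi}2re^{r^2/4}$. Hence \eqref{Gamma}, and with it \eqref{crit}, holds with
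$\ell=\vartheta/2\sim R^{a/2}$. In particular $N\to\infty$.

Now take $\theta=R^{a/2}\hx$, so that $t=e^{-\theta^2}$. Then $t\|\rho_\theta\|_1\le1$ and $t^2\|\rho_\theta\|_2^2\le1$ for large $R$. For $m\ge2$, Young's inequality gives
$\rho_\theta^{*m}\le\|\rho_\theta\|_2^2\|\rho_\theta\|_1^{m-2}$. Therefore $\bQ(m\ge2)\le C\exp(-R^{1+a/2})$, while $\bQ(m=1)\ge c\exp(-R^a-R^{1+a/4})$.\qed

\appendix
\section{The proof of the sufficient conditions (Lemma~\ref{l:suff})}\label{a:suff}

(i) The function $\bar\kappa_\xi$ grows at most quadratically and $\kappa$ at least exponentially. Either $q_t=0$, or $q_t(z)\le C\Lambda^{n/2}e^{-cR\Lambda}$. On the other hand,
$t\kappa^*(v)\le CR\ln\Lambda$ by \eqref{logbound}.

For (ii) and (iii), integrate $\rho_\theta$ over a unit ball centred at a point in the direction of $\theta$, and optimize over the point. This gives $\ln\kappa(\theta)\ge|\theta|^{\alpha/(\alpha-1)-o(1)}$.
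So the first part of Hypothesis II follows from a bound $\bar\kappa_\xi(r)\le\exp(Cr^\beta)$ with $\beta<\alpha/(\alpha-1)$. Since $\kappa(\theta_0)\le|\theta_0|\Lambda$ for $\theta_0=\nabla\kappa^*(v)$, we also get
\begin{equation}\label{kstar}
t\kappa^*(v)\le|\theta_0|R\le R(\ln\Lambda)^{1-1/\alpha+o(1)} .
\end{equation}

(ii) We have $e^{r|y|}q_1(y)\le e^{-|y|}$ for large $|y|\ge\exp((r+1)^{1/\aleph})$. This gives the required bound on $\bar\kappa_\xi$ with $\beta=1/\aleph$.
As $\ln\Lambda\asymp\ln R$, the bound on $q_t(z)$ follows from \eqref{kstar}.

(iii) Since $q_t=q_{t/2}*q_{t/2}$ and $1/t\le\Lambda$, we have $q_t(z)\le C\Lambda^K\PP(|\xi_{t/2}|\ge R/2)$. Apply Lemma~\ref{l:basic}(ii) with $\theta=0$ and $a=c(\ln\Lambda)^{1/\beta}$, where $c$ is so small that
$\bar\kappa_\xi(a)\le\Lambda$. This gives $\ln q_t(z)\le C\ln\Lambda-aR/(2\sqrt n)+R$. Condition \eqref{threshold} implies $R\ge(\ln\Lambda)^{1/\alpha-o(1)}$. Because $1/\beta>1-1/\alpha$, the term $aR$ dominates
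$\ln\Lambda$, $R$ and the right side of \eqref{kstar}.\qed

\end{document}
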